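\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Li--Yau inequality and unconditional uniqueness]{A Li--Yau inequality and unconditional uniqueness for parabolic equations with nonconvex superlinear Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all solutions of a possibly degenerate viscous Hamilton--Jacobi equation, with a nonconvex Hamiltonian growing like $|p|^m$, $m>1$, satisfy a local inequality of Li--Yau type. We deduce a nonlinear Widder theorem: solutions in the whole space are determined by their initial data, with no restriction on their behavior at infinity. If $m\ge2$, or if there is no diffusion, the datum is an arbitrary continuous function. Otherwise we only ask it to lie below a multiple of $1+|x|^{m/(m-1)}$. We also prove existence for unbounded data, classify all solutions by their initial traces when $m>2$, and answer a question of Davini in the negative.
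\end{abstract}
\maketitle

\section*{Introduction}

This paper is about the Cauchy problem for the equation
\begin{equation}\label{HJ}
\partial_tu-\tr(A(x)D^2u)+H(x,Du)=0\quad\text{in }(0,T)\times\R^d,
\end{equation}
when nothing is known about the solution at infinity. The matrix $A$ has a bounded Lipschitz square root and may degenerate. The Hamiltonian $H$ is comparable to $|p|^m$ for large $|p|$, where $m>1$, and obeys the corresponding local Lipschitz bounds. No convexity is assumed. We write $m':=m/(m-1)$.

For this class, Armstrong and Tran \cite{AT} obtained Lipschitz estimates for solutions whose time derivative is bounded from below. Davini \cite{Da} used them to prove well-posedness for bounded uniformly continuous data, with comparison under sublinear growth. His uniqueness proof goes through globally Lipschitz solutions, which are not available for general data. For faster growth, the results we know of rely on convexity. Da Lio and Ley \cite{DL1,DL2} treat solutions of size $O(|x|^{m'})$ when $H$ is convex or concave, up to terms of linear growth. For $\partial_tu-\Delta u+|Du|^m=f(x)$ with $m>2$, Barles, Quaas and Rodr\'iguez \cite{BQR} only need a bound from below. For convex first order equations, see \cite{BJ,Is,St}.

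The strongest statement one can hope for is suggested by the case $A=I$, $H=|p|^2$. Here $e^{-u}$ is a positive solution of the heat equation, so by Widder's theorem \cite{Wi} uniqueness holds with no growth condition at all. We prove that this phenomenon depends neither on linearity, nor on convexity, nor on ellipticity. \emph{If $m\ge2$ or $A\equiv0$, any two continuous viscosity solutions of \eqref{HJ} that are ordered at $t=0$ remain ordered}, see Theorem \ref{main}. For $1<m<2$ the same holds, again with no condition on the solutions, provided the smaller datum lies below a multiple of $1+|x|^{m'}$. We do not know whether this restriction can be removed. We also prove existence for all continuous data lying above $-N(1+|x|^{m'})$ for some $N$, see Theorem \ref{exist}. If $m>2$ or $A\equiv0$, we classify all solutions by their lower semicontinuous initial traces, see Theorem \ref{trace}.

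The basic estimate is Theorem \ref{LY}: for every $m>1$, every solution in $(0,T)\times B_R$ satisfies
\begin{equation}\label{introLY}
\partial_tu+c|Du|^m\le C\big(1+R^{-m'}+t^{-m'/2}\big)\quad\text{in }(0,T)\times B_{R/2},
\end{equation}
with constants independent of $u$. For the heat equation this is a form of the Li--Yau inequality \cite{LY}. The closest earlier result is due to Chabi and Souplet \cite{CS}, who treat classical solutions with $A=I$, $H=|p|^m$ and $m\ge2$. They allow any $c<1$ and obtain a bound of order $1/t$, which they show to be false for $m<2$. By \eqref{introLY}, the inequality survives in that range with the order $t^{-m'/2}$, which is optimal by scaling.

Our substitute for convexity is a change of clock. In the convex theory one replaces a subsolution $v$ by $(1-\eps)v$, which yields a spare term $\eps|Dv|^m$. We get the same term from coercivity alone, by letting $v$ run $1+\eps$ times faster. This makes the two diffusions differ, but only to order $\eps^2$ once the variables are doubled. Couplings of diffusions with different speeds appear in the work of Kuwada \cite{Ku}, and maximum principles at two space--time points are used to prove Harnack inequalities for homogeneous diffusion equations in \cite{AHS,JL}. To prove uniqueness, we follow a positive difference between two solutions backward in time and show that it cannot escape to infinity. The case $m=2$ is critical for this argument and takes most of the work.

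The uniformity in $x$ of the coercivity cannot be dropped. Davini \cite[Section 3.3]{Da} asked whether his comparison principle for non-uniformly superlinear Hamiltonians extends to the sum of a convex Hamiltonian and a concave one of lower superlinear order. Example \ref{counter} shows that it does not.

\subsection*{Plan of the paper}
Section \ref{s:prel} lists the assumptions and the viscosity tools, three of which are proved in the Appendix. Section \ref{s:est} contains the Li--Yau inequality and a compactness result. Existence is proved in Section \ref{s:ex}. Section \ref{s:comp} is devoted to comparison principles and examples.

\numberwithin{equation}{section}
\section{Preliminaries}\label{s:prel}

\subsection{Notation and standing assumptions}
We fix $m>1$ and $\Lambda\ge1$, and assume that for all $x,y,p,q\in\R^d$:
\begin{itemize}
\item[(A)] $A=\sigma\sigma^T$, with $|\sigma(x)|\le\Lambda$ and $|\sigma(x)-\sigma(y)|\le\Lambda|x-y|$;
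\item[(H1)] $\Lambda^{-1}|p|^m-\Lambda\le H(x,p)\le\Lambda(|p|^m+1)$;
\item[(H2)] $|H(x,p)-H(x,q)|\le\Lambda(1+|p|+|q|)^{m-1}|p-q|$;
\item[(H3)] $|H(x,p)-H(y,p)|\le\Lambda(1+|p|^m)|x-y|$.
\end{itemize}
This is the uniformly superlinear class of \cite{Da}. Matrices carry the Frobenius norm, and $\jb x:=(1+|x|^2)^{1/2}$. Solutions, subsolutions and supersolutions are continuous and are meant in the viscosity sense \cite{CIL}. Unless stated otherwise, $c$ and $C$ are positive \emph{universal} constants, that is, they depend only on $d,m,\Lambda$.

If $u$ is a solution and $0<r\le1$, then
\begin{equation}\label{scale}
r^{m'-2}u(t_0+r^2t,x_0+rx)
\end{equation}
solves the equation with coefficients $\sigma(x_0+rx)$ and $r^{m'}H(x_0+rx,r^{1-m'}p)$. These satisfy our assumptions with the same $\Lambda$.

We will often use a barrier of the type introduced in \cite{LL},
\[
f(z):=(1-|z|^2)^{-1/(m-1)},\qquad z\in B_1.
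\]
As $|z|\to1$, the functions $f^m$ and $|Df|$ blow up to order $m'$, while $|D^2f|$ does so to order $m'+1$ and $|Df|^m$ to order $m'+m$. Hence, for every $\delta>0$,
\begin{equation}\label{f}
f^m+|Df|+|D^2f|\le\delta|Df|^m+C_\delta\quad\text{in }B_1.
\end{equation}

\subsection{Viscosity solution tools}

\begin{lemma}\label{upper}
Let $u\in C([0,T)\times\R^d)$ be a subsolution and let $r,\delta>0$. Then $u(t,x)\le\max_{\overline B_r(x)}u(0,\cdot)+\delta+C_{r,\delta}\,t$, with $C_{r,\delta}$ independent of $u$.
\end{lemma}

\begin{proof}
By \eqref{f}, $\delta f((\cdot-x)/r)+C_{r,\delta}\,t$ is a smooth strict supersolution which blows up on $\partial B_r(x)$.
\end{proof}

The next three lemmas are proved in the Appendix, where universal constants $c_0,\lambda_0\in(0,1/2]$ are fixed. We set $c_1:=1/(4\Lambda)$. A triple $(\lambda,\eps,\gamma)$ is \emph{admissible} if either
\begin{itemize}
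\item[(a)] $0<\eps=\gamma\le1$ and $1-c_0\eps\le\lambda\le1$; or
\item[(b)] $-1/2\le\eps<0$, $\gamma=1$ and $\lambda=\lambda_0$.
\end{itemize}
Case (b) is used only in Proposition \ref{compact}.

\begin{lemma}\label{two}
Let $v$ be a subsolution, $w$ a supersolution, $(\lambda,\eps,\gamma)$ admissible and $\Phi\in C^2$. Suppose that
\[
\lambda v(s+\tau,y+\xi)-w(s,y)-\Phi(s,y,\tau,\xi)
\]
has a local maximum at a point where $|\xi|\le c_0|\eps|$. Then, at that point,
\begin{align*}
&\Phi_s+\eps\Phi_\tau+c_1\gamma|\Phi_\xi|^m\\
&\qquad\le C\big(\gamma+\gamma^{1-m}|\Phi_y|^m+|\Phi_{yy}|+|\eps||\Phi_{y\xi}|+\eps^2|\Phi_{\xi\xi}|\big).
\end{align*}
\end{lemma}

Note that $\eps$ may be chosen after the maximum point is known.

We say that a function $Z(s,y)$ \emph{satisfies \eqref{E}} if, for a universal $C$ and every $\varphi\in C^2$,
\begin{equation}\label{E}
\varphi_s\le C(1+|D\varphi|^m+|D^2\varphi|)\quad\text{at the local maxima of }Z-\varphi.
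\end{equation}
This holds for $Z=-w$ whenever $w$ is a supersolution.

\begin{lemma}\label{clock}
Let $v,w$ be solutions of \eqref{HJ}, let $(\lambda,\eps,\gamma)$ be admissible, and let $t(s)$ be affine with slope $1+\eps$. For $s,t(s)\in(0,T)$ set
\begin{equation}\label{zeta}
\zeta(s,y):=\max_{|\xi|<c_0|\eps|}\Big\{\lambda v(t(s),y+\xi)-w(s,y)-|\eps|f\Big(\frac{\xi}{c_0|\eps|}\Big)\Big\}.
\end{equation}
Then $\zeta/\gamma$ satisfies \eqref{E}.
\end{lemma}

The last tool is a quantitative Phragm\'en--Lindel\"of principle.

\begin{lemma}\label{PL}
Let $Z:[0,1]\times\R^d\to[-\infty,+\infty)$ be upper semicontinuous, and finite and continuous for $s>0$. Assume that $Z$ satisfies \eqref{E} for $0<s<1$ and that $Z(1,0)=0$. Given $M,R\ge1$ and $\theta\in(0,1]$, set
\[
Q(y):=R+\jb y^{m'},\qquad Q_*:=\theta^{-1}R\exp(CM^{m-1}).
\]
If $Z\le MQ$ on $[0,1]\times\{Q\le Q_*\}$, then there is $y$ such that $Q(y)\le Q_*$ and
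\[
Z(0,y)\ge c|y|^{m'}-C-\theta R.
\]
\end{lemma}

\section{A priori estimates}\label{s:est}

\subsection{The Li--Yau inequality}

\begin{theorem}\label{LY}
Let $U\subset\R^d$ be open and let $u$ solve the equation in $(0,T)\times U$. Set $r(t,x):=\min\{1,\sqrt t,\operatorname{dist}(x,\partial U)\}$. Then, in the viscosity sense,
\begin{equation}\label{LYeq}
\partial_tu+c|Du|^m\le C\,r^{-m'}\quad\text{in }(0,T)\times U.
\end{equation}
If $U=\R^d$, then for all $0<s<t<T$ and $x,y\in\R^d$,
\begin{equation}\label{Har}
u(t,x)-G(t)\le u(s,y)-G(s)+C_*\frac{|x-y|^{m'}}{(t-s)^{m'-1}},
\end{equation}
where $C_*$ is universal and $G$ is a primitive of $C(1+t^{-m'/2})$.
\end{theorem}

\begin{proof}
\emph{Step 1: a two-point barrier.} Assume first that $u\in C([0,T]\times\overline B_2)$ is a solution in the interior. Let $F:=f+B$ and $E:=1+|DF|^m$. By \eqref{f}, we can fix a universal $B>0$ such that
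\begin{equation}\label{F}
F-z\cdot DF+c_1|DF|^m\ge\tfrac12c_1E,\qquad F^m+|DF|^m+|D^2F|\le CE.
\end{equation}
Let $\chi\in C^2([0,1))$ be nondecreasing, zero on $[0,1/2]$, and unbounded. For $L\ge1$ set
\begin{gather*}
\omega(s,y):=s^{-1/2}+(1-|y|^2)^{-1},\qquad V:=L\omega,\\
\Phi(s,y,\tau,\xi):=\tau V^{m'}F\Big(\frac{\xi}{\tau V}\Big)+\chi(\tau V),
\end{gather*}
on the open set $\mathcal O:=\{s>0,\ |y|<1,\ s+\tau<T,\ |\xi|<\tau V<1\}$. We claim that there is a universal $L_0$ such that, for all $L\ge L_0$,
\begin{equation}\label{claim}
u(s+\tau,y+\xi)-u(s,y)\le\Phi\quad\text{in }\mathcal O.
\end{equation}

Suppose not. For small $\delta>0$, the subsolution $v:=u-\delta/(T-t)$ is such that $v(s+\tau,y+\xi)-u(s,y)-\Phi$ has a positive supremum. Along a maximizing sequence $s+\tau$ stays away from $T$ and $\Phi$ is bounded, hence so is $\tau V^{m'}$. Since $|\xi|\le(\tau V^{m'})^{1/m'}\tau^{1/m}$, the uniform continuity of $u$ keeps $\tau$ away from $0$. Then $V$ is bounded, and both $|\xi|/(\tau V)$ and $\tau V$ stay away from $1$. So the supremum is attained in $\mathcal O$. We work at a maximum point, with $F$ and $E$ evaluated at $z=\xi/(\tau V)$.

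\emph{Step 2: the time gap is small.} Since $(m'-1)m=m'$ and $\chi'\ge0$, \eqref{F} gives
\begin{equation}\label{gain}
\Phi_\tau+c_1|\Phi_\xi|^m\ge\tfrac12c_1V^{m'}E,\qquad|\Phi_{\xi\xi}|\le\frac{CV^{m'}E}{\tau V^2}.
\end{equation}
With $(s,y)$ frozen, the subsolution inequality for $v$ therefore yields $c_1/2\le\Lambda L^{-m'}+C/(\tau V^2)$. For large $L_0$ it follows that $\tau V^2\le C$, and then that $\tau V<1/2$. Thus the term $\chi$ vanishes near our point.

\emph{Step 3: the contradiction.} We have $\Phi_V=\tau V^{m'-1}(m'F-z\cdot DF)$, so
\[
|\Phi_V|\le C\tau V^{m'-1}E^{1/m},\quad|\Phi_{VV}|\le C\tau V^{m'-2}E,\quad|\Phi_{V\xi}|\le CV^{m'-2}E.
\]
Moreover $|V_y|\le CV\omega$ and $|V_s|+|V_{yy}|\le CV\omega^2$. Therefore
\begin{gather*}
|\Phi_y|\le C\tau V^{m'}\omega E^{1/m},\qquad|\Phi_{y\xi}|\le CV^{m'-1}\omega E,\\
|\Phi_s|+|\Phi_{yy}|\le C\tau V^{m'}\omega^2E.
\end{gather*}
Choose $\eps:=\tau V^2/\sqrt L$. For large $L_0$ we have $\eps\le1$ and $|\xi|\le\tau V\le\eps/\sqrt L\le c_0\eps$. We apply Lemma \ref{two} with the triple $(1,\eps,\eps)$, use \eqref{gain} and divide by $\eps V^{m'}E$. This gives
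\begin{align*}
\frac{c_1}2&\le C\Big(V^{-m'}+\Big(\frac{\tau V\omega}{\eps}\Big)^m+\frac{\tau\omega^2}{\eps}+\frac\omega V+\frac{\eps}{\tau V^2}\Big)\\
&\le C\big(L^{-m'}+L^{-m/2}+L^{-3/2}+L^{-1}+L^{-1/2}\big),
\end{align*}
which is false for large $L_0$. So \eqref{claim} holds.

\emph{Step 4: conclusion.} Let $\tau\le1/(4L_0)$ and $|\xi|\le1/4$. Use \eqref{claim} at $(s,y)=(1,0)$, where $\omega=2$, with $L:=\max\{L_0,|\xi|/\tau\}$. Its right-hand side is then at most $C\tau(1+|\xi/\tau|^{m'})$. In the general case, we apply this after the scaling \eqref{scale} with factor $r(t,x)/3$, and get
\begin{equation}\label{local}
u(t+\tau,x+\xi)-u(t,x)\le C\tau\big(r(t,x)^{-m'}+|\xi/\tau|^{m'}\big)
\end{equation}
for $0<\tau\le cr^2$, $|\xi|\le cr$ and $t+\tau<T$.

Let $\varphi$ touch $u$ from above at $(t,x)$. Comparing with the points $(t-\tau,x-\tau e)$ and letting $\tau\to0$, we find $\varphi_t+e\cdot D\varphi-C|e|^{m'}\le Cr^{-m'}$. Maximizing over $e\in\R^d$ gives \eqref{LYeq}. Summing \eqref{local} along finer and finer subdivisions of a segment gives \eqref{Har}.
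\end{proof}

If $m>2$, then $m'/2<1$ and we normalize $G(0)=0$. If $A\equiv0$, then \eqref{Har} holds with $G(t)=\Lambda t$ for every $m$: indeed (H1) gives $\partial_tu+e\cdot Du\le\Lambda+C|e|^{m'}$ for all $e$, which can be integrated along lines. In all cases, \eqref{Har} shows that every solution of \eqref{HJ} satisfies
\begin{equation}\label{growth}
\sup_{[a,b]\times\R^d}\frac{|u(t,x)|}{\jb x^{m'}}<+\infty\qquad\text{for }0<a<b<T.
\end{equation}

\subsection{Compactness}

\begin{prop}\label{compact}
A family of solutions which is locally uniformly bounded in $(0,T)\times\R^d$ is locally equicontinuous there.
\end{prop}

\begin{proof}
Fix a point of $(0,T)\times\R^d$ and let $\mathcal B_\rho$ be a small space--time ball around it. For $u$ in the family, let $I(\rho)$ and $J(\rho)$ be the infimum and the supremum of $u$ on $\mathcal B_\rho$. We show that for every $\delta>0$ there is $\rho'<\rho$, independent of $u$, such that
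\begin{equation}\label{osc}
\lambda_0J(\rho')-I(\rho')\le-(1-\lambda_0)I(\rho)+\delta.
\end{equation}
This gives $J(\rho')-I(\rho')\le(1-\lambda_0)(J(\rho)-I(\rho))+\delta$, and the assertion follows by iteration.

Take $h>0$ and $\eps<0$ small compared with $\rho$, and set $\rho':=c_0|\eps|h/4$. Given $(t_0,x_0),(s_0,y_0)\in\mathcal B_{\rho'}$, define $\zeta$ by \eqref{zeta} with $v=w=u$, the triple $(\lambda_0,\eps,1)$ and $t(s_0)=t_0$. Then
\[
\zeta(s_0,y_0)\ge\lambda_0u(t_0,x_0)-u(s_0,y_0)-C|\eps|.
\]
At $s=s_0-h$, the gap $t(s)-s$ lies between $|\eps|h/2$ and $2|\eps|h$. So \eqref{Har} gives
\[
\zeta(s_0-h,\cdot)\le b:=-(1-\lambda_0)I(\rho)+N_1|\eps|h^{1-m'}\quad\text{on }B_{\rho/2}(y_0).
\]
Here and below the $N_i$ do not depend on $u,h,\eps$. Compare $\zeta$ with the function $b+N_2|y-y_0|^2+N_3(s-s_0+h)$ on $[s_0-h,s_0]\times\overline B_{\rho/2}(y_0)$. For large $N_2$ this function dominates $\zeta$ on the lateral boundary, and for large $N_3$ it violates the inequality in \eqref{E}. By Lemma \ref{clock}, $\zeta(s_0,y_0)\le b+N_3h$. Choosing first $h$ and then $|\eps|$ small, we obtain \eqref{osc}.
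\end{proof}

\section{Existence of solutions}\label{s:ex}

We rely on the following result from \cite[Section 3.1]{Da}: for every bounded uniformly continuous datum and every $T>0$, equation \eqref{HJ} has a unique bounded uniformly continuous solution on $[0,T]\times\R^d$ with that datum.

\begin{theorem}\label{exist}
Let $g\ge-N\jb x^{m'}-N'$ with $N,N'>0$, and let $T_N:=c\log(1+N^{1-m})$.
\begin{itemize}
\item[(i)] If $g\in C(\R^d)$, there is a solution $u\in C([0,T_N)\times\R^d)$ with $u(0,\cdot)=g$.
\item[(ii)] Let $m>2$ or $A\equiv0$, and let $g:\R^d\to(-\infty,+\infty]$ be lower semicontinuous and finite somewhere. Then there is a solution in $(0,T_N)\times\R^d$ such that $u(t,\cdot)\to g$ pointwise as $t\to0$.
\end{itemize}
If $N$ can be taken arbitrarily small, the solution exists for all $t>0$.
\end{theorem}

\begin{proof}
Let $u_n$ be the bounded solution with the bounded Lipschitz datum
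\[
g_n(x):=\min\Big\{n,\ \inf_y\big(\max\{g(y),-n\}+n|x-y|\big)\Big\}.
\]
Only points with $|x-y|\le2$ matter, so $g_n\ge-3^{m'}N\jb x^{m'}-N'$. Moreover $g_n(x)\le g(x)$ for large $n$, and $\liminf g_n(x_n)\ge g(x)$ whenever $x_n\to x$. In case (i), $g_n\to g$ locally uniformly.

Let $a'=C(a+a^m)$ with $a(0)=3^{m'}N$. This function exists up to the time $\log(1+a(0)^{1-m})/(C(m-1))$, which is at least $T_N$ if $c$ is small. For large $C$, the function $-a(t)\jb x^{m'}-N'-2\Lambda t$ is a smooth strict subsolution tending to $-\infty$ at infinity, so it lies below every $u_n$. Local upper bounds come from Lemma \ref{upper} in case (i). In case (ii) they come from \eqref{Har} with $s\to0$, which reads
\[
u_n(t,x)\le g_n(y)+G(t)+C_*|x-y|^{m'}t^{1-m'}.
\]
By Proposition \ref{compact}, a subsequence converges locally uniformly in $(0,T_N)\times\R^d$ to a solution $u$. Since the $u_n$ do not depend on $N$, a diagonal argument gives the last assertion.

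The upper bounds pass to the limit. They give $\limsup u(t,x)\le g(x_0)$ as $(t,x)\to(0,x_0)$ in case (i), and as $t\to0$ with $x=x_0$ in case (ii). Conversely, let $\ell<g(x_0)$. Then $g_n\ge\ell$ on a fixed ball around $x_0$ for large $n$. On this ball and for small times, $u_n\ge\ell-N_1|x-x_0|^2-N_2t$. Indeed, we can choose $N_1$ so that this holds on the lateral boundary, and then $N_2$ so that the right-hand side is a strict subsolution. Hence $\liminf u\ge g(x_0)$ at $(0,x_0)$.
\end{proof}

\section{Comparison Principles}\label{s:comp}

We come to the main result of the paper.

\begin{theorem}\label{main}
Assume \textup{(A)} and \textup{(H1)--(H3)}. Let $v,w\in C([0,T)\times\R^d)$ be solutions of \eqref{HJ} with $v(0,\cdot)\le w(0,\cdot)$. Suppose that at least one of the following holds:
\begin{itemize}
\item[(i)] $m\ge2$;
\item[(ii)] $A\equiv0$;
\item[(iii)] $v(0,x)\le N\jb x^{m'}$ for some $N$ and all $x\in\R^d$.
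\end{itemize}
Then $v\le w$ in $[0,T)\times\R^d$.
\end{theorem}

The proof occupies the next three subsections. We first show how a difference between $v$ and $w$ is carried from time $s$ to time $s/2$, at the cost of part of a time shift $\tau$. Set
\[
W(s,y,\tau):=\lambda v(s+\tau,y)-w(s,y).
\]

\begin{lemma}\label{step}
Let $s,\eps,\theta\in(0,1]$, $M,R\ge1$, $1-c_0\eps\le\lambda\le1$, $\eps s\le\tau<T-s$ and $y\in\R^d$. Set
\[
h:=s/2,\qquad\tau':=\tau-\eps s,\qquad Q(y'):=R+\jb{(y'-y)/\sqrt h}^{m'}.
\]
Then there is $y'$ with $Q(y')\le\theta^{-1}R\exp(CM^{m-1})$ such that either
\begin{equation}\label{alt1}
W(s/2,y',\tau')-W(s,y,\tau)\ge c\,\eps\frac{|y'-y|^{m'}}{h^{m'-1}}-\eps h^{1-m'/2}(C+\theta R),
\end{equation}
or, for some $s'\in[s/2,s]$,
\begin{equation}\label{alt2}
W(s',y',\tau')-W(s,y,\tau)\ge\eps h^{1-m'/2}\big(MQ(y')-C\big).
\end{equation}
In particular, \eqref{alt1} holds with $\theta=R=1$ for some $y'\in\R^d$.
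\end{lemma}

\begin{proof}
By \eqref{scale} we reduce to $h=1$, $s=2$, $y=0$. Define $\zeta$ on $[1,2]\times\R^d$ by \eqref{zeta}, with $t(2)=2+\tau$. For $s'\in[1,2]$ we have $t(s')-(s'+\tau')=\eps s'\in[\eps,2\eps]$. Hence, using \eqref{Har} for the second inequality,
\[
\zeta(2,0)\ge W(2,0,\tau)-\eps,\qquad\zeta(s',y')\le W(s',y',\tau')+C\eps.
\]
By Lemma \ref{clock}, $Z:=(\zeta(1+\cdot,\cdot)-\zeta(2,0))/\eps$ satisfies \eqref{E}. If the bound $Z\le MQ$ required in Lemma \ref{PL} holds, we get \eqref{alt1}. If it fails, we get \eqref{alt2}. By \eqref{growth}, the latter is impossible for $M$ large enough.
\end{proof}

\subsection{Data with controlled growth from above}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(iii)}]
Fix $0<s_0<\min\{1,T/2\}$ and $y_0\in\R^d$. Let $k:=(m'-1)/2$ and choose $a$ with $\max\{0,m'/2-1\}<a<k$. By Lemma \ref{upper} and \eqref{Har}, there is $N_1$ such that
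\begin{equation}\label{bounds}
v(t,x)\le N_1\jb x^{m'},\qquad w(s,x)\ge-N_1s^{-a}\jb x^{m'}
\end{equation}
for $t\le2s_0$ and $0<s\le s_0$. For $\alpha\in(0,1/2)$ set
\[
s_j:=2^{-j}s_0,\qquad\eps_j:=\alpha s_j^k,\qquad\tau_j:=\sum_{i\ge j}\eps_is_i.
\]
Lemma \ref{step} with $\lambda=1$ yields points $y_j$ such that $W_j:=W(s_j,y_j,\tau_j)$ satisfies
\begin{equation}\label{rec}
W_{j+1}\ge W_j+c\alpha s_j^{-k}|y_{j+1}-y_j|^{m'}-C\alpha s_j^{1/2}.
\end{equation}
In particular $W_j\ge W_0-C\alpha$ for all $j$. By \eqref{bounds} and \eqref{rec},
\[
|y_{j+1}-y_j|^{m'}\le N_2\,s_j^{k-a}\jb{y_{j+1}}^{m'},
\]
with $N_2$ independent of $j$. Hence
\begin{equation}\label{summable}
|y_{j+1}-y_j|\le a_j\jb{y_{j+1}}\quad\text{with}\quad\textstyle\sum_ja_j<+\infty.
\end{equation}
This gives $(1-a_j)\jb{y_{j+1}}\le\jb{y_j}$, so $(y_j)$ is bounded. By continuity at $t=0$ we get $\limsup W_j\le0$, and therefore $W_0\le C\alpha$. Letting $\alpha\to0$, we obtain $v(s_0,y_0)\le w(s_0,y_0)$.

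By \eqref{growth}, condition (iii) holds at every positive time. So the argument can be restarted from any positive time up to which $v\le w$, and the ordering extends to $[0,T)$.
\end{proof}

For the same reason, in the remaining cases it suffices to prove $v\le w$ for small times.

\subsection{Superquadratic Hamiltonians and first order equations}
The next statement contains the cases $m>2$ and $A\equiv0$ of Theorem \ref{main}. Together with Theorem \ref{exist}(ii), it describes all solutions of \eqref{HJ}.

\begin{theorem}\label{trace}
Let $m>2$ or $A\equiv0$. Every solution $u$ in $(0,T)\times\R^d$ has a pointwise limit $g_u:\R^d\to(-\infty,+\infty]$ as $t\to0$. This trace is lower semicontinuous, finite somewhere, and bounded below by $-N\jb x^{m'}$ for some $N$. If $v,w$ are solutions with $g_v\le g_w$, then $v\le w$.
\end{theorem}

\begin{proof}
Recall that $G(0)=0$. By \eqref{Har}, $u-G$ is nonincreasing in $t$. So $g_u$ exists, and setting $u(0,\cdot):=g_u$ makes $u$ lower semicontinuous on $[0,T)\times\R^d$. Moreover \eqref{Har} extends to $s=0$, which bounds $u$ from below by $-N\jb x^{m'}$ on $[0,b]\times\R^d$ for each $b<T$. Lemma \ref{PL}, applied after scaling to $-u$ plus a constant, shows that $g_u$ is finite somewhere.

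For the comparison, by scaling it suffices to prove $v(1,0)\le w(1,0)$ when $T>1$. For small $\eps>0$, define $\zeta$ on $[0,1]\times\R^d$ by \eqref{zeta}, with $\lambda=1$ and $t(s)=\eps+(1+\eps)s$. This function is upper semicontinuous and bounded above by a multiple of $\jb y^{m'}$. From \eqref{Har} with $s=0$ and from $g_v\le g_w$, we get $\zeta(0,\cdot)\le C\eps+G(\eps)$. Lemma \ref{PL}, applied to $(\zeta-\zeta(1,0))/\eps$ with $\theta=R=1$ and $M$ large, gives
\[
v(1+2\eps,0)-w(1,0)\le\zeta(1,0)+\eps\le C\eps+G(\eps).
\]
We conclude by letting $\eps\to0$.
\end{proof}

\subsection{Quadratic Hamiltonians}
Let $m=2$, so that $G(t)=C(t+\log t)$. Both previous arguments now fail. A fixed time shift costs a constant on each dyadic time scale, while a short shift does not keep the points $y_j$ bounded. We will adapt the shift to the size of $v$, and pay for long shifts by letting the factor $\lambda$ increase to $1$.

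By scaling we may assume $T>K+1$, where $K$ is a universal constant fixed below. Applying \eqref{Har} with endpoint $(K+1,0)$, we find $N$ such that, on $(0,K]\times\R^d$,
\[
S:=v-G+N\jb x^2\ge\jb x^2,\qquad S^w:=w-G+N\jb x^2\ge0.
\]
The function $S$ is nonincreasing in $t$. In this subsection $c$ and $C$ may also depend on $v$ and $w$. The next lemma is a large-scale analogue of the H\"older estimates of \cite{CaSi}.

\begin{lemma}\label{size}
There is $\beta\in(0,1]$ such that, for $0<h\le t\le1$ and $x,y\in\R^d$,
\begin{align}
S(t,x)&\le C\jb x^2/t,\label{S1}\\
S(t/4,x)&\le C\big(S(t,y)+|x-y|^2/t\big),\label{S2}\\
S(t,x)-S(t+h,x)&\le C(h/t)^\beta S(t,x)+C.\label{S3}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{S1} follows from \eqref{Har} with starting point $(t/2,0)$, since $v(\cdot,0)$ is bounded on $[0,1]$.

Let $L\ge2$, $0<h\le\min\{t/3,1/2\}$ and $t+Lh\le K$. Apply \eqref{Har} from $(t-2h,x)$ to each of the points $(t-h,y)$ and $(t+Lh,y)$, and average. For all $x$ we get
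\[
v(t-2h,x)\ge\tfrac1Lv(t-h,y)+\big(1-\tfrac1L\big)v(t+Lh,y)-\frac{2C_*|x-y|^2}{Lh}-C_L.
\]
On the other hand, Lemma \ref{PL}, applied after scaling to $v(t,y)-v$, gives an $x$ with $v(t,y)\ge v(t-2h,x)+c|x-y|^2/h-C$, where $c$ is universal. We fix $L\ge2C_*/c$ and $K:=L+2$. The increments of $G$ between the times involved are bounded, so
\begin{equation}\label{three}
L\,S(t,y)\ge S(t-h,y)+(L-1)S(t+Lh,y)-C.
\end{equation}

Taking $h=t/3$ gives $S(2t/3,y)\le CS(t,y)$, hence $S(t/8,y)\le CS(t,y)$. Now \eqref{S2} follows from \eqref{Har} and from $\jb x^2\le2S(t,y)+2|x-y|^2$.

Finally, let $P(h):=S(t,x)-S(t+h,x)$, so that $P\le S(t,x)$. For $h\le t/2$, inequality \eqref{three} at time $t+h$ gives $P(h)\le(1-1/L)P((L+1)h)+C$. Iterating until the increment exceeds $t/2$ proves \eqref{S3}.
\end{proof}

We will follow the quantity
\[
\Delta_\eta(s,y,\tau):=(1-\eta)S(s+\tau,y)-S^w(s,y).
\]
It is nonincreasing in $\tau$ and in $\eta\in[0,1]$, and $\Delta_\eta(s,y,\tau)\le S(s+\tau,y)$.

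\begin{lemma}\label{qstep}
There is $c_2\in(0,c_0]$ with the following property. In the setting of Lemma \ref{step}, assume $s+\tau\le1$, $0\le\eta\le c_2\eps$, $R\ge S(s+\tau,y)$ and $\Delta:=\Delta_\eta(s,y,\tau)\ge0$. Then
\begin{equation}\label{SQ}
S(s'+\tau',\cdot)\le CQ\quad\text{for all }s'\in[s/2,s].
\end{equation}
Moreover, there is $y'$ with $Q(y')\le\theta^{-1}Re^{CM}$ such that either
\begin{equation}\label{q1}
\Delta_\eta(s/2,y',\tau')\ge\Delta+c\eps\frac{|y'-y|^2}{s}-C\min\Big\{1,\frac\tau s\Big\}-\eps\theta R-C\eta\sqrt s\jb y^2,
\end{equation}
or, for some $s'\in[s/2,s]$,
\begin{equation}\label{q2}
\Delta_\eta(s',y',\tau')\ge(M-C)\,\eps\,Q(y')-C.
\end{equation}
\end{lemma}

\begin{proof}
Since $\eps s\le\min\{s,\tau\}$, we have $s'+\tau'\ge(s+\tau)/4$. So \eqref{SQ} follows from \eqref{S2}. With $\lambda=1-\eta$ we have
\[
\Delta_\eta(s,y,\tau)=W(s,y,\tau)-\lambda\big(G(s+\tau)-G(s)\big)+\eta G(s)-\eta N\jb y^2.
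\]
Replace $(s,y,\tau)$ by $(s',y',\tau')$. The two terms containing $G$ decrease by at most
\[
C\log\frac{1+2\tau/s}{1+\tau/s}+C\eta\le C\min\{1,\tau/s\},
\]
because $\eta\le\eps\le\min\{1,\tau/s\}$. The last term decreases by at most
\[
\eta N\sqrt s\big(\jb y^2+2|y'-y|^2/s\big),
\]
which is also bounded by $C\eps Q(y')$. For small $c_2$, \eqref{alt1} therefore gives \eqref{q1}, and \eqref{alt2} gives \eqref{q2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $m=2$]
Let $\delta:=\beta/4$. For $\alpha\in(0,1]$ set
\[
\eps_j:=\alpha j^{-1-\delta},\qquad\eta_j:=c_2\eps_j,\qquad\nu_j:=\eta_j-\eta_{j+1}\ge\eta_{j+1}/j\ge c\alpha j^{-3}.
\]
Let $C_1$ be the constant $C$ in \eqref{q1}, and let $j_0$ be a large integer, independent of $\alpha$.

Suppose that $v(s,y)>w(s,y)$ at a point with $0<s\le2^{-j_0}$. Start from $(s_{j_0},y_{j_0},\tau_{j_0}):=(s,y,4\eps_{j_0}s)$. There is $\mu\in(0,1/2]$ such that $\Delta_{\eta_{j_0}}\ge2\mu$ at this triple for all small $\alpha$. Fix such an $\alpha$ with $4C_1\sum_j\eps_j\le\mu$. We construct triples satisfying
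\begin{equation}\label{inv}
\begin{gathered}
s_j\le2^{-j},\qquad4\eps_js_j\le\tau_j\le1/2,\\
\Delta_{\eta_j}(s_j,y_j,\tau_j)\ge2\mu-4C_1\sum_{j_0\le i<j}\eps_i\ge\mu.
\end{gathered}
\end{equation}
We write $S_j:=S(s_j+\tau_j,y_j)$. Steps 1 and 2 describe the passage from $j$ to $j+1$.

\emph{Step 1: shortening the shift.} If $\nu_jS_j<3C_1$, we decrease $\tau_j$ continuously until either $\tau_j=4\eps_js_j$ or $\nu_jS_j=3C_1$. This preserves \eqref{inv}. From now on $\tau_j$ and $S_j$ denote the resulting values. In all cases,
\begin{equation}\label{pay}
C_1\min\{1,\tau_j/s_j\}\le4C_1\eps_j+\nu_jS_j/3.
\end{equation}
If $\tau_j$ has actually been shortened, then $S_j\le3C_1/\nu_j$.

\emph{Step 2: moving backward.} Replacing $\eta_j$ by $\eta:=\eta_{j+1}$ increases $\Delta$ by $\nu_jS_j$. Let $\kappa:=j^{-2\delta}$, and apply Lemma \ref{qstep} at $(s_j,y_j,\tau_j)$ with
\[
\eps=\eps_j,\qquad R=jS_j,\qquad\theta=\nu_j/(3j),\qquad M=\kappa/\eps_j=j^{1-\delta}/\alpha.
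\]

Suppose that \eqref{q1} holds. We take $(s_j/2,y',\tau')$ as the next triple. For large $j_0$, each of the last two terms in \eqref{q1} is at most $\nu_jS_j/3$ in size. In view of \eqref{pay}, the lower bound in \eqref{inv} holds for $j+1$, with $c\eps_j|y'-y_j|^2/s_j$ to spare.

Suppose instead that \eqref{q2} holds. Then the difference is a sizable fraction of $S$, and we use \eqref{S3} to trade part of it for a longer shift. Let $Q':=Q(y')$ and $\eps':=j^{-3/4}$. We have $\kappa Q'\ge j^{1/2}$, while $\eps_j$, $\eps'$ and $(\eps')^\beta=j^{-3\delta}$ are all $o(\kappa)$ as $j\to\infty$. For large $j_0$, \eqref{q2}, \eqref{SQ} and \eqref{S3} give
\[
\Delta_\eta(s',y',\tau'+\eps's')\ge\big(\kappa-C\eps_j-Cj^{-3\delta}\big)Q'-C\ge\kappa Q'/2.
\]
Apply Lemma \ref{qstep} again, at $(s',y',\tau'+\eps's')$, with $\eps=\eps'$, $R=CQ'$, $\theta=1$ and $M=C'/\eps'$. For a large constant $C'$, alternative \eqref{q2} is excluded by \eqref{SQ}. Since $\jb{y'}^2\le CQ'$, we obtain $y''$ such that
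\[
\frac{\kappa Q'}4+c\eps'\frac{|y''-y'|^2}{s'}\le\Delta_\eta(s'/2,y'',\tau')\le S(s'/2+\tau',y'')\le Q'\exp(Cj^{3/4}).
\]
We take $(s'/2,y'',\tau')$ as the next triple. The lower bound in \eqref{inv} holds because $\kappa Q'/4\ge1$.

In both cases $s_{j+1}\le s_j/2$ and $\frac34\tau_j\le\tau_{j+1}\le\tau_j$. So this step multiplies $\tau/s$ by at least $3/2$, and \eqref{inv} holds for $j+1$. Let $\widehat S_{j+1}$ be the value of $S_{j+1}$ before the next shortening. Using $\Delta_\eta\le S$ and $3/4\le1-\delta$, we get in both cases
\begin{equation}\label{control}
\widehat S_{j+1}\le S_j\exp(C_\alpha j^{1-\delta}),\qquad|y_{j+1}-y_j|^2\le C_\alpha j^2s_j\widehat S_{j+1}.
\end{equation}
Here and below $C_\alpha$ may depend on $\alpha$ and on the starting point, but not on $j$.

\emph{Step 3: the points stay bounded.} Given $j$, let $i\le j$ be the last index at which the shift was shortened, or $i:=j_0$ if there is none. Put $n:=j-i$. Since $S_i\le C_\alpha j^3$, \eqref{control} gives
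\[
s_j\widehat S_{j+1}\le2^{-j}\exp\big(C_\alpha(n+1)j^{1-\delta}\big).
\]
On the other hand $\tau_j/s_j\ge4\eps_j(3/2)^n$, so \eqref{S1} gives
\[
s_j\widehat S_{j+1}\le C_\alpha j^2(2/3)^n\jb{y_{j+1}}^2.
\]
We use the first bound if $n\le j^{\delta/2}$ and the second otherwise. By \eqref{control}, property \eqref{summable} holds, and so $(y_j)$ is bounded.

Finally, \eqref{inv} implies
\[
\mu\le v(s_j+\tau_j,y_j)-w(s_j,y_j)-\big(G(s_j+\tau_j)-G(s_j)\big).
\]
The sequence $(\tau_j)$ is nonincreasing. If it tends to $0$, the upper limit of the right-hand side is at most $0$, by the initial ordering. Otherwise the right-hand side tends to $-\infty$, because $G(s_j)$ does. Either way we reach a contradiction.
\end{proof}

\subsection{Examples}

\begin{example}
Let $A$ be uniformly elliptic and let $U>0$ solve $\partial_tU=\tr(AD^2U)$. Then $-\log U$ solves \eqref{HJ} with $H=A(x)p\cdot p$, so Theorem \ref{main} contains Widder's uniqueness theorem. This case also shows that the theorem cannot hold for arbitrary sub and supersolutions. Indeed, if $A=I$ and $U_0$ is Tychonoff's nonzero solution of the heat equation with zero datum, then $-\log(1+|U_0|)$ is a supersolution which vanishes at $t=0$ and takes negative values.
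\end{example}

The second example concerns the larger class $\mathcal H(m)$ of \cite{AT,Da}. It consists of the Hamiltonians that satisfy (H2), the upper bound in (H1) and, for $x,y\in B_r$,
\[
H(x,p)\ge a_r|p|^m-M_r,\qquad|H(x,p)-H(y,p)|\le(\Lambda|p|^m+M_r)|x-y|,
\]
with positive constants $a_r,M_r$ depending on $r$. The question in \cite{Da} is whether comparison holds for $H=H_1-H_2\in\mathcal H(m)$, where $H_1\in\mathcal H(m)$ and $H_2\in\mathcal H(\ell)$ are convex in $p$ and $\ell<m$.

\begin{example}\label{counter}
We construct such an $H$, with $d=1$, $m=3$ and $\ell=2$, for which the equation with $A\equiv0$ has two smooth, bounded, uniformly continuous solutions with the same datum. Set
\[
g(x):=\int_0^{e^x}\cos(r^2)\,dr,\qquad b:=\jb{g'},\qquad\Theta(x):=\int_x^{+\infty}\frac{dy}{b(y)}.
\]
The function $g$ has finite limits at $\pm\infty$. The function $\Theta$ is finite: since $b\ge|g'|^{1/2}$, the substitution $\varrho=e^{2y}$ bounds it by $\int_{e^{2x}}^\infty\varrho^{-5/4}|\cos\varrho|^{-1/2}d\varrho$.

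Let $z:=b(x)(g'(x)-p)$ and $k_\pm(x,p):=\frac12\big(|z\pm1|+g'(p-g')\big)$. These functions are convex in $p$, and $k_\pm\ge-1/2$. If $g'(p-g')\le0$, then $2k_\pm\le1+(b-|g'|)|p-g'|\le2+|p|$. Otherwise $|p|\ge|g'|$ and $2k_\pm\le1+2\jb p|p|$. By convexity, the slopes of $k_\pm$ in $p$ are therefore bounded by $C(1+|p|)$. It follows that
\[
H_1:=k_++p^2+(|p|-2b)_+^3\in\mathcal H(3),\qquad H_2:=k_-+p^2\in\mathcal H(2).
\]
Both are convex in $p$, and
\[
H:=H_1-H_2=\max\{-1,\min\{z,1\}\}+(|p|-2b)_+^3
\]
belongs to $\mathcal H(3)$ and is bounded from below.

Let $\psi$ be smooth and bounded, with $\psi=0$ on $(-\infty,0]$ and $0\le\psi'\le1$. The function $u:=g(x)+\psi(t-\Theta(x))$ has datum $g$. Moreover $\partial_xu=g'+\psi'/b$, so $|\partial_xu|\le2b$ and $H(x,\partial_xu)=-\psi'=-\partial_tu$. Thus every such $\psi$ gives a solution. Since $\Theta(x)\to0$ as $x\to+\infty$, uniqueness fails on every time interval.
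\end{example}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{two}]
Put $t=s+\tau$, $x=y+\xi$, $p=\Phi_\xi$, $q=\Phi_y$ and $\Psi(t,x,s,y):=\Phi(s,y,t-s,x-y)$. We apply the theorem of sums \cite[Theorem 3.2]{CIL} in the variables $(t,x)$ and $(s,y)$, and keep the spatial blocks. For each $\kappa>0$, we find matrices with $\operatorname{diag}(X,-Y)\le D^2_{(x,y)}\Psi+\kappa I$ and
\begin{align*}
\Phi_\tau-\tr(A(x)X)+\lambda H(x,p/\lambda)&\le0,\\
\Phi_\tau-\Phi_s-\tr(A(y)Y)+H(y,p-q)&\ge0.
\end{align*}
We multiply the first inequality by $1+\eps$ and subtract the second. The time derivatives give $\Phi_s+\eps\Phi_\tau$.

For the second order terms, test the matrix inequality on the pairs of corresponding columns of $\sqrt{1+\eps}\,\sigma(x)$ and $\sigma(y)$. In the variables $(y,\xi)$, these become the columns of $\sigma(y)$ and of $\sqrt{1+\eps}\,\sigma(x)-\sigma(y)$. The last matrix has norm at most $C|\eps|$. Hence
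\[
(1+\eps)\tr(A(x)X)-\tr(A(y)Y)\le C\big(|\Phi_{yy}|+|\eps||\Phi_{y\xi}|+\eps^2|\Phi_{\xi\xi}|+\kappa\big).
\]

For the Hamiltonians, we claim that
\[
(1+\eps)\lambda H(x,p/\lambda)-H(y,p)\ge\gamma(2c_1|p|^m-C).
\]
In case (a), (H1)--(H3) give $|\lambda H(x,p/\lambda)-H(y,p)|\le C(1-\lambda+|\xi|)(1+|p|^m)$. So the left-hand side is at least $\eps H(y,p)-Cc_0\eps(1+|p|^m)$, and the claim follows from (H1) if $c_0$ is small. In case (b), the left-hand side is at least $\big(\lambda_0^{1-m}/(2\Lambda)-\Lambda\big)|p|^m-2\Lambda$, and it suffices to take $\lambda_0$ small. Lastly, (H2) and Young's inequality give
\[
|H(y,p)-H(y,p-q)|\le c_1\gamma(1+|p|^m)+C\gamma^{1-m}|q|^m.
\]
We combine these estimates and let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{clock}]
Let $\zeta-\varphi$ have a local maximum at $(\bar s,\bar y)$, which we may assume strict. Set
\[
\Phi:=\varphi(s,y)+|\eps|f\big(\xi/(c_0|\eps|)\big)+n\big(s+\tau-t(s)\big)^2.
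\]
For large $n$, the function in Lemma \ref{two} has a local maximum with $|\xi|<c_0|\eps|$, and $(s,y)\to(\bar s,\bar y)$ as $n\to\infty$. We have $\Phi_s+\eps\Phi_\tau=\varphi_s$ and $\Phi_{y\xi}=0$. So Lemma \ref{two} gives
\[
\varphi_s+c\gamma|Df|^m\le C\big(\gamma+\gamma^{1-m}|D\varphi|^m+|D^2\varphi|+|\eps||D^2f|\big).
\]
Since $|\eps|\le\gamma$, the last term is absorbed by means of \eqref{f}. We let $n\to\infty$ and divide by $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{PL}]
Let $C_E$ be the constant in \eqref{E}. Set
\[
\psi:=e^{K_0(s-1)}\jb y^{m'}+K_0s,\qquad\chi:=\frac{\theta}{4R}\exp\big(K_1M^{m-1}(s-1)\big)\,Q^2.
\]
For a large universal $K_0$, we have $\psi_s>C_E(1+2^m|D\psi|^m+|D^2\psi|)$ on $[0,1]\times\R^d$. Moreover $\psi(1,0)=K_0+1$ and $\chi(1,0)\le\theta R$. For small $\kappa>0$, the maximum of
\[
Z-\psi-\chi-\kappa/(1-s)\quad\text{on }[0,1)\times\{Q\le Q_*\}
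\]
is therefore at least $-K_0-2-\theta R$.

Let $(s,y)$ be a maximum point. Since $Z\le MQ$, there we have $\chi\le(K_0+3)MQ$. As $|DQ|\le CQ^{1/m}$, it follows that
\[
|D\chi|^m\le C\chi\,(\chi/Q)^{m-1}\le CM^{m-1}\chi,\qquad|D^2\chi|\le C\chi.
\]
For a large universal $K_1$, we thus have $\chi_s\ge C_E(2^m|D\chi|^m+|D^2\chi|)$ at $(s,y)$. The bound on $\chi$ also gives
\[
Q(y)\le4(K_0+3)M\theta^{-1}R\exp(K_1M^{m-1})<Q_*,
\]
provided the constant in $Q_*$ is large enough. If $s>0$, the maximum is interior and \eqref{E} is violated. Hence $s=0$, and $Z(0,y)\ge e^{-K_0}\jb y^{m'}-K_0-2-\theta R$.
\end{proof}

\end{document}
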